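\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Sh}{\widehat S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{The structure of Sally modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal in a Cohen--Macaulay local ring $(A,\m)$ of dimension $d\ge 2$. We extend the structure theorem of Goto, Nishida and Ozeki from rank one to every rank. A Sally module of rank $\rho$ that is killed by $\m$ is, up to an explicit torsion cokernel, the syzygy module of $\rho+1$ forms of one degree $g\le e_2(I)$. For every $I$, with first coefficient ideal $J$, we prove the sharp inequality
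$e_1(I)-e_0(I)+\ell_A(A/J)<\binom{e_2(I)+d-1}{d-1}$.
For $e_2(I)\le1$ we list the saturated Sally modules and bound the reduction number. These results hold in every characteristic, including mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is a structure theorem for Sally modules that is valid in every rank.

Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d\ge2$ with infinite residue field $k$. Fix an $\m$-primary ideal $I$ and a minimal reduction $Q=(a_1,\dots,a_d)$ of $I$, and let $r_Q(I)$ be the reduction number. The Hilbert coefficients $e_i=e_i(I)$ are defined by
$$\ell(A/I^{n+1})=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i}{d-i}\qquad(n\gg0),$$
where $\ell$ denotes length over $A$. Write
$$R=A[It],\quad T=A[Qt],\quad G=R/IR,\quad B=T/\m T=k[X_1,\dots,X_d],$$
with $X_i$ the class of $a_it$. Vasconcelos \cite{V} introduced the Sally module $S=IR/IT$. Its \emph{rank}, by which we mean the length of $S_{\m T}$, is
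$$\rho=e_1-e_0+\ell(A/I).$$
By a theorem of Huneke \cite{H}, $\rho=0$ exactly when $I^2=QI$. The next case was settled as follows.

\begin{thm}[Goto--Nishida--Ozeki \cite{GNO}]\label{gno}
One has $\rho=1$ if and only if $S\cong(X_1,\dots,X_c)B$ for some $1\le c\le d$, after a linear change of variables. In this case $I^3=QI^2$.
\end{thm}

Higher rank was left open in \cite{GNO}, even under the assumption $\m S=0$. Ozeki and Rossi \cite{OR} treated integrally closed ideals with $\rho=\ell(I^2/QI)+1$. Recently Kumashiro \cite{K} obtained three results in all ranks, for rings with a coefficient field:
\begin{itemize}
\item $S$ embeds in $B^\rho$.
\item Every graded submodule of $B^n$ that vanishes in degree zero becomes a Sally module after a free summand is added.
\item Rossi's conjectured bound $r_Q(I)\le\rho+1$ holds if the characteristic is zero or exceeds $\rho$.
\end{itemize}
The second result shows that $S$ itself can be very complicated. We shall see that its saturation has a simple form, governed by $e_2$.

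For $n\ge0$ put
$$J_{n+1}=\{x\in A\mid f\cdot xt^n\in IR\ \text{ for some } f\in T\setminus\m T\},\qquad J=J_1 .$$
Then $J$ is Shah's first coefficient ideal \cite{Sh}, the largest ideal containing $I$ with the same $e_0$ and $e_1$ (Proposition \ref{sat}). The ideals $J_n$ should be compared with Ciuperc\u a's description \cite{C} of the $S_2$-ification of a Rees algebra. The graded $T$-modules
$$\Sh=\bigoplus_{n\ge0}J_{n+1}/Q^nI,\qquad U=\bigoplus_{n\ge0}J_{n+1}/Q^nJ,\qquad N=\bigoplus_{n\ge0}J_{n+1}/I^{n+1}$$
fit into exact sequences
\begin{equation}\label{seq}
0\to S\to\Sh\to N\to0,\qquad 0\to(J/I)[X_1,\dots,X_d]\to\Sh\to U\to0,
\end{equation}
and $\dim N\le d-1$. Let $\varepsilon$ be the multiplicity of $N$ if $\dim N=d-1$, and let $\varepsilon=0$ otherwise. We set
$$\sigma=\rho-\ell(J/I)=e_1-e_0+\ell(A/J),\qquad g=e_2-\varepsilon .$$
For a subspace $V\subseteq B_n$, placed in degree zero, let
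$$Z(V)=\ker\bigl(V\otimes_kB\to B(n)\bigr)$$
be its module of syzygies. We call $V$ \emph{primitive} if $V\neq0$ and its elements have no nonconstant common factor. Here is the main result.

\begin{thm}\label{main}
One has $0\le g\le e_2$, and the following hold.
\begin{itemize}
\item[$(1)$] $\m S=0$ if and only if there is an exact sequence of graded $T$-modules
$$0\to S\to B^{\ell(J/I)}\oplus Z(V)\to N\to0$$
with $V\subseteq B_g$ primitive of dimension $\sigma+1$. If $A$ has a coefficient field, then such a sequence of graded $B$-modules exists for every $I$.
\item[$(2)$] For every $I$ one has $0\le\sigma\le\binom{g+d-1}{d-1}-1$. In particular,
$$e_1\le e_0-\ell(A/J)+\binom{e_2+d-1}{d-1}-1 .$$
\item[$(3)$] If $d\ge3$, then $\sigma=\binom{g+d-1}{d-1}-1$ if and only if $U\cong Z(B_g)$ as graded $T$-modules.
\end{itemize}
\end{thm}

The last inequality in (2) is attained for every $d$ and every value of $e_2$. For $d=2$ it follows from \cite[Theorem 3.1]{RV}, where the Ratliff--Rush closure $\widetilde I$ replaces $J$. For $d\ge3$ no such bound holds with $\widetilde I$ (Example \ref{rr}).

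When $g\le1$ only finitely many modules $U$ occur, and no hypothesis on $\m S$ or on the characteristic is needed.

\begin{thm}\label{small}
The following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $g\le1$.
\item[$(2)$] $U\cong Z(V)$ as graded $T$-modules for some nonzero subspace $V\subseteq B_1$.
\end{itemize}
They are satisfied if $e_2\le1$, and also if $\sigma\le1$. They imply the following.
\begin{itemize}
\item[(i)] $\dim_kV=\sigma+1\le d$. Moreover, $g=0\iff\sigma=0\iff J^2=QJ$.
\item[(ii)] For all $n\ge0$,
$$\ell(A/I^{n+1})=e_0\binom{n+d}{d}-e_1\binom{n+d-1}{d-1}+\sum_{i=2}^{\sigma+1}\binom{n+d-i}{d-i}+\ell(N_n).$$
\item[(iii)] $r_Q(I)\le\mu_A(J/I)+\binom{\sigma+1}{2}+1\le\rho+1+\binom{\sigma}{2}$.
\end{itemize}
\end{thm}

Here $\mu$ denotes the minimal number of generators. Theorem \ref{gno} is the case $\rho=1$ of Theorem \ref{small}. The case that \cite{GNO} added to the earlier work of Sally and Vasconcelos was $\rho=1$, $e_2=0$. We can now describe the ideals with $e_2=0$ in every rank: they satisfy $J^2=QJ$, $\ell(J/I)=\rho$ and $r_Q(I)\le\rho+1$ (Corollary \ref{zero}). This extends Narita's theorem \cite{Na} from $d=2$ to all dimensions. The extensions in \cite{P,DMP} assume that $e_2=\dots=e_d=0$.

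Two things are not achieved here. We do not determine all the submodules $S\subseteq\Sh$ that occur. We also do not prove Rossi's conjecture in full. We obtain it in every characteristic when $\sigma\le1$, and in equal characteristic $p$ when $p>\sigma$.

Section 2 collects the tools, and Section 3 proves Theorems \ref{main} and \ref{small}. Section 4 draws consequences, among them Theorem \ref{gno}. Section 5 gives examples and the sharpness statements.

\section{Auxiliary results}

We view $T$-modules as modules over $A[X]=A[X_1,\dots,X_d]$ through $X_i\mapsto a_it$, and we put $\p=\m A[X]$. For an $A$-module $H$ let $H[X]=H\otimes_AA[X]$. Since $a_1,\dots,a_d$ is a regular sequence, $T/KT=(A/K)[X]$ for every ideal $K\supseteq Q$.

Let $\cC$ be the class of finitely generated graded $A[X]$-modules killed by a power of $\m$. For $M\in\cC$ define integers $\rk M$ and $\delta(M)$ by
$$\ell(M_n)=\rk M\binom{n+d-1}{d-1}-\delta(M)\binom{n+d-2}{d-2}+(\text{lower terms})\qquad(n\gg0).$$
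Both are additive on exact sequences, and $\rk M$ is the length of $M_\p$. If $\rk M=0$, then $-\delta(M)$ is the multiplicity of $M$ when $\dim M=d-1$, and is zero otherwise. If $\ell(H)<\infty$, then $H[X](-j)$ has rank $\ell(H)$ and $\delta=j\,\ell(H)$.

A module is \emph{torsionfree} if every element outside $\p$ is a nonzerodivisor on it. A submodule $M\subseteq M'$ is \emph{saturated} if $M'/M$ is torsionfree. The \emph{saturation} of $M$ is the kernel of $M'\to(M'/M)_\p$. It is graded if $M\subseteq M'$ are graded and $M'$ is a union of members of $\cC$.

\begin{lem}\label{one}
If $M\in\cC$ is torsionfree of rank one, then $M\cong\fa(-\delta(M))$ for a graded ideal $\fa$ of $B$ whose elements have no nonconstant common factor.
\end{lem}

\begin{proof}
As $M\subseteq M_\p$, we have $\m M=0$. So $M\cong\fa(-j)$ for a graded ideal $\fa$ of $B$, and we may divide $\fa$ by its greatest common divisor. Then $\delta(B/\fa)=0$, so $\delta(M)=j$.
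\end{proof}

\begin{prop}[{\cite[Lemma 2.1 and Proposition 2.2]{GNO}}]\label{known}
The module $S$ belongs to $\cC$, and the following hold.
\begin{itemize}
\item[$(1)$] For all $n\ge0$,
$$\ell(A/I^{n+1})=e_0\binom{n+d}{d}-(e_0-\ell(A/I))\binom{n+d-1}{d-1}-\ell(S_n).$$
Thus $\rk S=\rho$ and $\delta(S)=e_2$.
\item[$(2)$] $\rho=0\iff S=0\iff I^2=QI$. Also, $S=TS_1\iff I^3=QI^2$.
\item[$(3)$] If $S\ne0$ and $\depth S<d$, then $\depth G=\depth S-1$.
\end{itemize}
\end{prop}

We use the following filtration from \cite[Section 2]{K}. For a proper ideal $K\supseteq Q$ and $h\ge0$ put
$$F(K)=A[t]/KT,\qquad F^h(K)=(T+tT+\dots+t^hT)/KT .$$
The degree $n$ part of $T+\dots+t^hT$ is $Q^{n-h}t^n$, where $Q^i=A$ for $i\le0$. Hence
\begin{equation}\label{layers}
F^0(K)=(A/K)[X],\qquad F^h(K)/F^{h-1}(K)\cong(A/Q)[X](-h)\quad(h\ge1).
\end{equation}
In particular $F(K)$ is torsionfree, and each $F^h(K)\in\cC$ is saturated in it.

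\begin{prop}\label{sat}
The following hold.
\begin{itemize}
\item[$(1)$] $J_mJ_n\subseteq J_{m+n}$, and there is an $h$ with $J_{n+1}\subseteq Q^{n-h}$ for all $n\ge 0$. For this $h$, the modules $\Sh\subseteq F^h(I)$ and $U\subseteq F^h(J)$ are saturated. Moreover, $N\in\cC$ is an $R$-module of rank zero, and the sequences \eqref{seq} are exact.
\item[$(2)$] $J$ is the largest proper ideal containing $I$ with the same $e_0$ and $e_1$, and $Q$ is a reduction of $J$.
\item[$(3)$] $U_0=0$, $\rk U=\sigma$, and $\delta(U)=\delta(\Sh)=g$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\cJ=\bigoplus_{n\ge0}J_{n+1}t^n$. This is the saturation of $IR$ in $A[t]$, and it is an $R$-submodule. From $t\cdot IR\cdot IR\subseteq IR$ we get $t\cJ\cJ\subseteq\cJ$, which is the first assertion.

Choose $h$ with $S\subseteq F^h(I)$. Its saturation $\Sh=\cJ/IT$ then lies in $F^h(I)$ too. So $J^{n+1}\subseteq J_{n+1}\subseteq Q^{n-h}$, and $J\ne A$. The remaining assertions follow from $U=\cJ/JT$, $N=\cJ/IR$ and $JT/IT=(J/I)[X]$.

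(2) We have $\bigoplus J^{n+1}/I^{n+1}\subseteq N$, so $\ell(J^{n+1}/I^{n+1})=O(n^{d-2})$. Thus $J$ has the same $e_0$ and $e_1$ as $I$. Let $K\supseteq I$ be any proper ideal with this property. By Rees's multiplicity theorem, $Q$ is a reduction of $K$. So $\bigoplus K^{n+1}/I^{n+1}$ belongs to $\cC$, and it has rank zero. Hence $K\subseteq J$.

(3) This follows from \eqref{seq}, Proposition \ref{known}(1) and $\delta(N)=-\varepsilon$.
\end{proof}

The next lemma is the determinant argument of Rossi \cite{R}, applied to $N$.

\begin{lem}\label{det}
If $I^{m+1}\subseteq QJ_m$ for some $m\ge1$, then $r_Q(I)\le m+\mu_T(N)$.
\end{lem}

\begin{proof}
Put $\nu=\mu_T(N)$. If $\nu=0$, then $J_m=I^m$ and we are done. Otherwise let $\eta_1,\dots,\eta_\nu$ be homogeneous generators of $N$, and let $x_1,\dots,x_\nu\in I$. Write $(x_it)\eta_i=\sum_jc_{ij}\eta_j$ with $c_{ij}\in T$ homogeneous of degree $1+\deg\eta_i-\deg\eta_j$.

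A principal minor of $(c_{ij})$ of size $s$ lies in $Q^st^s$. Therefore
$$\det\bigl(\operatorname{diag}(x_it)-(c_{ij})\bigr)=(x-q)t^\nu,\qquad\text{with } x=x_1\cdots x_\nu,\ \ q\in QI^{\nu-1}.$$
This element kills $N$, so $(x-q)J_m\subseteq I^{m+\nu}$. Hence
$$xI^{m+1}\subseteq qI^{m+1}+Q(x-q)J_m\subseteq QI^{m+\nu}.$$
The products $x$ generate $I^\nu$, and the lemma follows.
\end{proof}

We also need a graded form of Bourbaki's theorem \cite[Chapter VII, \S4.9]{B}.

\begin{lem}\label{bour}
Let $M\subseteq B^n$ be a saturated graded submodule of rank $r$. Then $M$ is isomorphic to the kernel of a map $B^{r+1}\to B(\delta(M))$ given by forms that span a primitive space.
\end{lem}

\begin{proof}
After adding a free summand to $B^n$ we may assume $n\ge r+1$. Put $L=B^n/M$. If $n=r+1$, apply Lemma \ref{one} to $L$, which has $\delta(L)=-\delta(M)$.

Suppose $n\ge r+2$. The module $L$ is locally free on an open set $\Omega\subseteq\mathbb A^d$ whose complement has codimension at least two. Consider the pairs $(v,x)\in\mathbb A^n\times\Omega$ such that $v$ vanishes in the fibre of $L$ at $x$. They form a vector bundle of rank $r$ over $\Omega$, and so a variety of dimension at most $n+d-2$. As $k$ is infinite, there is a $v\in k^n$ whose image $\bar v\in L$ vanishes only in codimension at least two.

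Then $B\bar v\cong B$, and $L/B\bar v$ is free at the primes of height at most one. At all other primes it has positive depth, by the depth lemma. So it is torsionfree. Thus $M$ is a saturated submodule of $B^n/Bv\cong B^{n-1}$, and we finish by induction on $n$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{small}}

Over a coefficient field, $F^h(K)$ is a free $B$-module \cite[Proposition 2.6]{K}. In general the filtration \eqref{layers} need not split. The following statement takes the place of the splitting.

\begin{prop}\label{embed}
There is an $A$-module $H$ of finite length such that $F^h(K)$ is isomorphic to a saturated graded $A[X]$-submodule of $H[X]$.
\end{prop}

\begin{proof}
Write $F^j=F^j(K)$, $F^{-1}=0$ and $F^j/F^{j-1}=H_j[X](-j)$. Choose $n$ with $\m^nF^h=0$, and put $\bar A=A/\m^n$. Let $E_j$ be the injective hull of $H_j$ over $\bar A$, which has finite length. By flat base change,
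$$\Ext^1_{\bar A[X]}(H_i[X],E_j[X])\cong\Ext^1_{\bar A}(H_i,E_j)[X]=0 .$$
So $\Ext^1_{\bar A[X]}(F^h/F^j,E_j[X])=0$. The map $F^j\to H_j[X](-j)\subseteq E_j[X](-j)$ therefore extends to a graded map $\psi_j:F^h\to E_j[X](-j)$. Since $\psi_j$ kills $F^{j-1}$, the map
$$\psi=(\psi_j):F^h\longrightarrow\bigoplus_{j=0}^hE_j[X](-j)$$
sends $F^i$ into the sum of the terms with $j\le i$. On successive quotients it induces the inclusions $H_i[X](-i)\subseteq E_i[X](-i)$. Thus $\psi$ is injective. Its cokernel is filtered by the modules $(E_i/H_i)[X](-i)$, so it is torsionfree.

For $j\ge1$, the map $E_j[X](-j)\to E_j[X]^2$ given by $(X_1^j,X_2^j)$ is injective. Its cokernel embeds in $E_j[X](j)$ by exactness of the Koszul complex, and so is torsionfree. A composite of saturated embeddings is saturated, which completes the proof.
\end{proof}

Put $\varphi(n)=\dim_kB_n-1=\binom{n+d-1}{d-1}-1$ for $n\ge0$. Then $\varphi(0)=0$. The differences $\varphi(n+1)-\varphi(n)=\binom{n+d-1}{d-2}$ are positive and nondecreasing, and they increase strictly if $d\ge3$. Hence
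\begin{equation}\label{super}
\varphi(a)+\varphi(b)\le\varphi(a+b),\quad\text{strictly if $d\ge3$ and $a,b\ge1$.}
\end{equation}

\begin{prop}\label{count}
Let $\ell(H)<\infty$, and let $M\subseteq H[X]$ be a saturated graded submodule with $M_0=0$. Put $\gamma=\delta(M)$. Then $\gamma\ge0$ and $\rk M\le\varphi(\gamma)$.

If $\gamma\le1$, or if $d\ge3$ and $\rk M=\varphi(\gamma)$, then $M\cong Z(V)$ for a primitive space $V\subseteq B_\gamma$.
\end{prop}

\begin{proof}
The module $L=H[X]/M$ is torsionfree and generated by $L_0=H$. We construct saturated graded submodules
$$0=L^0\subset L^1\subset\dots\subset L^q=L,\qquad q=\rk L.$$
Suppose $L^{i-1}\ne L$. Since $L/L^{i-1}$ is generated in degree zero, it has a nonzero element $\xi$ of degree zero with $\m\xi=0$. By torsionfreeness, $\xi$ generates a copy of $B$. Let $L^i/L^{i-1}$ be the saturation of this copy.

By Lemma \ref{one}, $L^i/L^{i-1}\cong\fa_i(\gamma_i)$ with $\gamma_i=-\delta(L^i/L^{i-1})$. Its degree zero part is nonzero, so $\gamma_i\ge0$. Let $H_i\subseteq H$ be the degree zero part of $L^i$. Then $H_i/H_{i-1}$ is identified with $V_i=[\fa_i]_{\gamma_i}\subseteq B_{\gamma_i}$. Additivity and \eqref{super} give $\gamma=\sum_i\gamma_i\ge0$ and
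$$\rk M=\ell(H)-q=\sum_i(\dim_kV_i-1)\le\sum_i\varphi(\gamma_i)\le\varphi(\gamma).$$

Under either of the further hypotheses, at most one $\gamma_i$ is nonzero. If $\gamma=0$, then $\rk M=0$, so $M=0=Z(B_0)$. Suppose instead that $\gamma_j=\gamma>0$. Consider the natural maps
$$\pi_i:(H_i/H_{i-1})[X]\to L^i/L^{i-1}.$$
For $i\ne j$ we have $\fa_i=B$, and $\pi_i$ is bijective. Hence $H_{j-1}[X]\to L^{j-1}$ and $(H/H_j)[X]\to L/L^j$ are bijective. The second bijection shows that $M$ is the kernel of $H_j[X]\to L^j$. The first, with the snake lemma, then gives $M\cong\ker\pi_j=Z(V_j)$.

Finally, if $f$ is the greatest common divisor of $V_j$, then $\delta(Z(V_j))=\gamma-\deg f$. As $\delta(M)=\gamma$, the space $V_j$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{sat} and \ref{embed}, each of $\Sh$ and $U$ is a saturated submodule of some $H[X]$. We have $U_0=0$, $\rk U=\sigma$ and $\delta(U)=g$. So Proposition \ref{count} gives $g\ge0$ and (2). The inequality $g\le e_2$ holds because $\varepsilon\ge0$.

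Suppose $d\ge3$ and $\sigma=\varphi(g)$. The same proposition gives $U\cong Z(V)$ with $V\subseteq B_g$. Comparing ranks, $\dim_kV=\sigma+1=\dim_kB_g$. Conversely, $Z(B_g)$ has rank $\varphi(g)$. This proves (3).

For (1), the existence of the sequence clearly forces $\m S=0$. Assume $\m S=0$. Since $\Sh\subseteq\Sh_\p=S_\p$, we get $\m\Sh=0$. So $\Sh$ is a saturated submodule of the free $B$-module $(0:_H\m)[X]$. By Lemma \ref{bour}, $\Sh$ is the syzygy module of $\rho+1$ forms of degree $g$ which span a primitive space $V$. A change of basis in $k^{\rho+1}$ gives
$$\Sh\cong B^m\oplus Z(V),\qquad m=\rho+1-\dim_kV.$$
As $Z(V)_0=0$, we have $m=\ell(\Sh_0)=\ell(J/I)$, and so $\dim_kV=\sigma+1$. The required sequence is now the first one in \eqref{seq}.

If $A$ has a coefficient field, then $B\subseteq A[X]$, and $H[X]$ is itself a free $B$-module. The same argument then applies without the assumption $\m S=0$.
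\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For $0\ne V\subseteq B_1$, the module $Z(V)$ has rank $\dim_kV-1$. It is zero if $\dim_kV=1$, and it has $\delta=1$ otherwise. This gives $(2)\Rightarrow(1)$ and the first part of (i). Proposition \ref{count}, applied to $U$, gives $(1)\Rightarrow(2)$; for $g=0$ take any one-dimensional $V$.

By Proposition \ref{sat}(2), $\sigma$ is the rank of the Sally module of $J$. So $\sigma=0$ if and only if $J^2=QJ$. If $\sigma=0$, then $U=0$ and $g=0$. If $g=0$, then $\sigma\le\varphi(0)=0$. This proves (i).

Clearly $e_2\le1$ implies (1). Suppose $\sigma=1$. Then $\m U=0$ by Lemma \ref{one}, so $U$ is a saturated submodule of a free $B$-module. By Lemma \ref{bour}, it is the syzygy module of two coprime forms of degree $g$, that is, $U\cong B(-g)$. Since $J^2\ne QJ$, we have $U_1\ne0$, and so $g\le1$.

For (ii), we may assume that $V$ is spanned by $X_1,\dots,X_{\sigma+1}$. Sorting the monomials in $VB$ by their first variable gives
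$$\ell(U_n)=(\sigma+1)\binom{n+d-1}{d-1}-\sum_{i=1}^{\sigma+1}\binom{n+d-i}{d-i}\qquad(n\ge0).$$
By \eqref{seq}, $\ell(S_n)=\ell(J/I)\binom{n+d-1}{d-1}+\ell(U_n)-\ell(N_n)$. Substituting in Proposition \ref{known}(1) gives (ii).

For (iii), note that $Z(V)$ is generated by the Koszul relations. So $J_3=QJ_2$ and $\ell(J_2/QJ)=\binom{\sigma+1}{2}$. It follows that
$$\mu_T(N)\le\mu_A(J/I)+\ell\bigl(J_2/(QJ+I^2)\bigr).$$
If $I^2\subseteq QJ$, apply Lemma \ref{det} with $m=1$. Otherwise the last length is at most $\binom{\sigma+1}{2}-1$, and we apply the lemma with $m=2$. Both cases give the first inequality. The second follows from $\mu_A(J/I)\le\rho-\sigma$.
\end{proof}

\section{Consequences}

We first recover the theorem in rank one.

\begin{proof}[Proof of Theorem \ref{gno}]
Only the case $\rho=1$ needs an argument. Then $\sigma\le1$, and Theorem \ref{small}(iii) gives $I^3=QI^2$. Thus $S$ is generated in degree one.

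If $\sigma=0$, then $\ell(J/I)=1$ and $\Sh\cong B$. So $S$ is an ideal generated by linear forms. If $\sigma=1$, then $J=I$ and $\Sh=U\cong B(-1)$. So $S=\Sh\cong X_1B$.
\end{proof}

The next result describes the vanishing of $e_2$ in every rank.

\begin{cor}\label{zero}
The following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $e_2=0$.
\item[$(2)$] $J^2=QJ$ and $e_2(J)=e_2$.
\item[$(3)$] For some $A$-module $H$ of finite length there is a graded embedding $S\to H[X]$ whose cokernel has dimension at most $d-2$.
\end{itemize}
Assume that they hold and that $\rho>0$. Put $c=d-\dim N$, so that $2\le c\le d$.
\begin{itemize}
\item[(i)] $\ell(J/I)=\rho$, and the sequence
$$0\to S\to(J/I)[X]\to\bigoplus_{n\ge0}J^{n+1}/I^{n+1}\to0$$
is exact. Its last term is $N$.
\item[(ii)] $r_Q(I)\le\mu_A(J/I)+1\le\rho+1$.
\item[(iii)] $e_2=\dots=e_c=0$. If $c<d$, then $(-1)^{c+1}e_{c+1}$ is the multiplicity of $N$.
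\item[(iv)] $\depth G=\depth N\le d-c$.
\end{itemize}
\end{cor}

\begin{proof}
If $J^2=QJ$, then $e_2(J)=0$ by Proposition \ref{known}. So (2) implies (1). Additivity of $\delta$ shows that (3) implies (1).

Assume (1). Then $g=\varepsilon=0$, so $\dim N\le d-2$, $\sigma=0$ and $U=0$. Thus $J_{n+1}=Q^nJ=J^{n+1}$ for all $n$. This gives (2), (3) and (i). Assertions (ii) and (iii) follow from parts (iii) and (ii) of Theorem \ref{small}. Finally $N\ne0$, so (i) gives $\depth S=\depth N+1<d$. Now (iv) follows from Proposition \ref{known}(3).
\end{proof}

The case $c=d$ and the sign in (iii) are due to Puthenpurakal \cite{P,P2}; see also \cite{DMP}.

\begin{cor}\label{e2one}
One has $e_2=1$ if and only if one of the following holds.
\begin{itemize}
\item[$(1)$] $J^2=QJ$, and $N$ has dimension $d-1$ and multiplicity one.
\item[$(2)$] $U$ is the syzygy module of $\sigma+1\ge2$ independent linear forms, and $\dim N\le d-2$.
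\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{small}, these are the cases $(g,\varepsilon)=(0,1)$ and $(g,\varepsilon)=(1,0)$.
\end{proof}

For integrally closed $I$, Itoh \cite{I2} proved that $e_2\ge\rho$. Equality occurs for the ideals of \cite{OR} with $c\ge2$, and it is studied further in \cite{PS}. We can describe it in every rank.

\begin{cor}\label{ic}
Let $I$ be integrally closed. Then $e_2=\rho$ if and only if $\Sh\cong(J_2/QI)[X](-1)$ and $\dim N\le d-2$. In that case
$$r_Q(I)\le\rho-\ell(I^2/QI)+2 .$$
\end{cor}

\begin{proof}
The ``if'' part follows by computing $\rk$ and $\delta$. Assume $e_2=\rho$. As $Q$ is a reduction of $J$, we have $J=I$ and $\Sh=U$.

For all $m$ we have $(J_n)^m\subseteq Q^{nm-h-1}$, so $J_n\subseteq\overline{Q^n}$ by the valuative criterion. Itoh's theorem \cite{I1} says that $Q^n\cap\overline{Q^{n+1}}=Q^n\overline Q$ for an ideal $Q$ generated by a regular sequence. Here $\overline Q=I$, and so $U\cap F^0(I)=0$.

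Refine \eqref{layers} to a filtration with quotients $B(-j)$. The induced filtration of $U$ has $\rho$ nonzero quotients. Each is a submodule of some $B(-j)$ with $j\ge1$, and so has $\delta\ge j$. Thus $\rho\le g\le e_2=\rho$. It follows that $\varepsilon=0$ and that only $j=1$ occurs. Hence $U(1)\subseteq(A/Q)[X]$ and $\delta(U(1))=0$.

Let $M$ be the saturation of $U(1)$ in $(A/Q)[X]$. Then $\delta(M)\le0$. Proposition \ref{count}, applied to $M/M_0[X]\subseteq((A/Q)/M_0)[X]$, shows that $M=M_0[X]$. Therefore $\delta(M)=0$ and $\dim M/U(1)\le d-2$.

Choose homogeneous $f_1,f_2\in A[X]$ that kill $M/U(1)$ and form a regular sequence on $B$. They also form one on $F^h(I)$. For $w\in M$ the elements $u_i=f_iw$ of $U$ satisfy $f_2u_1=f_1u_2$. So $u_1=f_1w'$ with $w'\in F^h(I)$. Since $U$ is saturated in $F^h(I)$, we get $w'\in U$, and then $w=w'$. Thus $U(1)=M=M_0[X]$, where $M_0=J_2/QI$.

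In particular, $J_3=QJ_2$, and $N$ is generated by $J_2/I^2$, which has length $\rho-\ell(I^2/QI)$. Apply Lemma \ref{det} with $m=2$.
\end{proof}

Finally, the free summand in Theorem \ref{main}(1) lets us replace $\rho$ by $\sigma\le\min\{\rho,\varphi(e_2)\}$ in the characteristic hypothesis of \cite[Theorem 3.4]{K}. The endomorphisms $\xi_i$ below, and the use of the Cayley--Hamilton theorem, are taken from that paper.

\begin{cor}\label{char}
If $A$ has a coefficient field of characteristic zero or greater than $\sigma$, then $r_Q(I)\le\rho+1$.
\end{cor}

\begin{proof}
By \eqref{layers}, $F(I)$ is $B$-free. So $A[t]\to F(I)$ has a graded $B$-linear section $s$. Put $m=\ell(J/I)$, and let $x_0,\dots,x_m\in I$. For $u\in\Sh$, let $\xi_i(u)\in\Sh$ be the class of $x_it\,s(u)$. Then
\begin{equation}\label{err}
x_it\,s(u)-s(\xi_iu)\in(IT)_+\subseteq B_+IR .
\end{equation}

Write $\Sh=Z(V)\oplus B^m$ as in the proof of Theorem \ref{main}. Let $\pi_0$ be the projection onto $Z(V)$, and let $\pi_1,\dots,\pi_m$ be the projections onto the copies of $B$. Over $D=B[Y_0,\dots,Y_m]$, consider the degree one endomorphism
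$$\Theta=\sum_{i=0}^m(Y_i-\xi_i)\pi_i$$
of the torsionfree module $\Sh\otimes_BD$. As $D$ is normal, the characteristic polynomial of $\Theta$ has coefficients in $D$. By the Cayley--Hamilton theorem, $\det\Theta$ multiplies this module into the image of $\Theta$. Also, $\det\Theta$ is homogeneous of degree $\rho$ and is congruent to $Y_0^\sigma Y_1\cdots Y_m$ modulo $B_+D$.

Extend $s$ to $\Sh\otimes_BD\to A[t]$ by $Y_i\mapsto x_it$. By \eqref{err}, the image of $\Theta$ is sent into $B_+IR$. Apply this to $(\det\Theta)u$ with $u\in S_1$. Since $I^2t=s(S_1)+QIt$, we obtain
$$x_0^\sigma x_1\cdots x_mI^2\subseteq QI^{\rho+1}.$$
As $\sigma!$ is a unit, the $\sigma$-th powers of elements of $I$ generate $I^\sigma$. Hence $I^{\rho+2}=QI^{\rho+1}$.
\end{proof}

\section{Examples}

Let $(P,\n)$ be any regular local ring of dimension $d$ with infinite residue field. Let $a_1,\dots,a_d$ generate $\n$, and identify $B$ with $\operatorname{gr}_\n P$. The following construction is that of \cite[Theorem 4.1]{K}, carried out over $P$. We need to know its saturation.

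\begin{prop}\label{build}
Let $L\subseteq B^n$ be a graded submodule generated in degree one. Then there are a Cohen--Macaulay local ring $A$, finite and free over $P$, and an ideal $I$ with minimal reduction $Q=\n A$, such that $S\cong L$ and $\Sh$ is isomorphic to the saturation of $L$ in $B^n$.
\end{prop}

\begin{proof}
Lift degree one generators of $L$ to vectors $(f_{1j},\dots,f_{nj})$ with entries in $\n$, for $1\le j\le b$. Let $A$ be the free $P$-module with basis $1,y_1,\dots,y_n,z_1,\dots,z_b$. Set $z_j^2=\sum_if_{ij}y_i$, and let all other products of the $y_i$ and $z_j$ be zero. All triple products of these elements vanish, so $A$ is a commutative ring. It is local and Cohen--Macaulay.

Put $I=Q+\sum_jPz_j$. This is an ideal, and
$$I^{m+1}=Q^mI+\sum_j\n^{m-1}z_j^2\qquad(m\ge1).$$
We have $F^0(I)=(A/I)[X]$ with $A/I=k\oplus\bigoplus_iky_i$. The displayed formula identifies $S$ with $L\subseteq\bigoplus_iBy_i$. This last module is saturated in $F^0(I)$, hence in $F(I)$, and the assertion about $\Sh$ follows.
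\end{proof}

\begin{thm}\label{real}
Let $m,\gamma\ge0$, and let $V\subseteq B_\gamma$ be primitive. Suppose that $Z(V)_1$ generates a submodule of $Z(V)$ of full rank. Then there is an ideal $I$ with
$$\m S=0,\quad I^3=QI^2,\quad \Sh\cong B^m\oplus Z(V),\quad \ell(J/I)=m,\quad g=\gamma .$$
If $Z(V)$ is generated in degree one, we can also arrange that $e_2=\gamma$.
\end{thm}

\begin{proof}
Apply Proposition \ref{build} to
$$L=(B_+)^{\oplus m}\oplus B\cdot Z(V)_1\subseteq B^m\oplus(V\otimes_kB).$$
Its saturation is $B^m\oplus Z(V)$. If $Z(V)$ is generated in degree one, then $N=k^m$, and so $\varepsilon=0$.
\end{proof}

The condition on $V$ is also necessary when $I^3=QI^2$, because $S$ is then generated in degree one. So Theorems \ref{main}(1) and \ref{real} determine exactly the modules $\Sh$ that occur with $\m S=0$ and $I^3=QI^2$.

The module $Z(B_\gamma)$ is generated in degree one. Taking $V=B_\gamma$ shows that the inequalities of Theorem \ref{main}(2) are sharp for all $d$, $e_2$ and $\ell(J/I)$, over any $P$. Taking $V\subseteq B_1$ realizes every module $U$ in Theorem \ref{small}.

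\begin{ex}\label{rr}
Let $d\ge3$, $h\ge1$ and $\bar B=B/(X_1)$. Put $n=\dim_k\bar B_h$, and let $L$ be the kernel of the natural surjection $B^n\to(\bar B_+)^h(h)$. It is generated in degree one, and its saturation is $B^n$. Proposition \ref{build} gives an ideal $I$ with
$$N\cong(\bar B_+)^h(h),\qquad e_2=1,\qquad \rho=\binom{h+d-2}{d-2}.$$
This is case (1) of Corollary \ref{e2one}.

If $x\in\widetilde I$, then $xQ^m\subseteq I^{m+1}$ for some $m$. So $x\in J$, and its class in $N_0$ is killed by a power of $B_+$. As $\depth N>0$, we get $\widetilde I=I$. Thus $e_1-e_0+\ell(A/\widetilde I)$ is not bounded in terms of $d$ and $e_2$.
\end{ex}

\begin{ex}
The bound in Corollary \ref{zero}(ii) is attained in every rank. Let $e\ge4$, and let $A$ be the completed $e$-th Veronese subring of $k[u,v]$. Consider the classical example
$$Q=(u^e,v^e)\subseteq I=(u^e,u^{e-1}v,uv^{e-1},v^e).$$
We have $\m^2=Q\m$. For $n\ge e-2$, every integer from $0$ to $ne$ is a sum of $n$ elements of $\{0,1,e-1,e\}$, and so $I^n=\m^n$. Hence $J=\m$, $e_2=0$ and $\rho=\ell(\m/I)=e-3$.

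Comparing exponents of $v$ shows that $(u^{e-1}v)^{e-2}\notin QI^{e-3}$. Therefore $r_Q(I)=e-2=\rho+1$. Adjoining power series variables to $A$, $I$ and $Q$ gives examples in every dimension $d\ge2$.
\end{ex}

\end{document}
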